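\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\np}{\medskip\noindent}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Dim}{\Delta^+_{\mathrm{im}}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Rainbow-Free Partitions and Kac--Moody Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B22; Secondary 17B67, 05C15.}

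\begin{abstract}
We prove a structure theorem for partitions of the positive roots of an indecomposable symmetrizable Kac--Moody algebra $\fg$ in which no three roots $\alpha,\beta,\alpha+\beta$ lie in three different parts. Exactly one or two of the parts generate $\fg$, and all the other parts together generate a proper subalgebra. Dimitrov, Gigliotti, Ossip, Paquette and Wehlau proved such a theorem when the root system is finite and the parts are inversion sets. We remove both hypotheses, and any of the parts may be infinite. For finite root systems and their quotients we obtain a recursive description, for which our hypothesis is also necessary. In type $\mathbb A$ this is Gallai's theorem on colourings of complete graphs without rainbow triangles.

\np
Keywords: Root system, Kac--Moody algebra, Inversion set, Gallai colouring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

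\section{Introduction}

\np
Let $\Delta$ be an irreducible root system with base $S$. A set $\Phi\subseteq\Delta^+$ is \emph{closed} if it contains every root that is a sum of two of its elements. It is \emph{co-closed} if $\Delta^+\setminus\Phi$ is closed, and it is an \emph{inversion set} if it has both properties. Decompositions
\begin{equation}\label{eq:dec}
\Delta^+=\Phi_1\sqcup\Phi_2\sqcup\dots\sqcup\Phi_k
\end{equation}
into inversion sets govern the Belkale--Kumar product \cite{BK} on the full flag variety. In type $\mathbb A$ they were described by Katth\"an \cite{Kat} and in \cite{DDMRWW}, where types $\mathbb B$ and $\mathbb C$ are also treated.

\np
Dimitrov, Gigliotti, Ossip, Paquette and Wehlau \cite[Theorem 9.1]{DGOPW} settled the problem for all finite root systems and for their quotients, the quotient root systems (QRSs). They showed that there is a proper subset $I$ of $S$ which supports all but at most two of the parts, and that the part containing a root outside $\ZZ I$ depends only on its class modulo $\ZZ I$. In their language, the parts are \emph{inflated from $I$}. Partitions of finite inversion sets in Coxeter groups are studied further in \cite{HP} and \cite{GO}.

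\np
We show that this structure needs neither inversion sets nor finiteness. In \eqref{eq:dec}, the part containing $\alpha+\beta$ must contain $\alpha$ or $\beta$. We keep only a weaker consequence: a partition is \emph{rainbow-free} if three roots $\alpha,\beta,\alpha+\beta$ never lie in three different parts. For instance, every partition into two parts is rainbow-free.

\np
Let $\Delta$ be the set of all roots, real and imaginary, of an indecomposable symmetrizable Kac--Moody algebra $\fg$. Call $\Phi\subseteq\Delta^+$ \emph{generating} if the Cartan subalgebra and the root spaces $\fg_{\pm\alpha}$ for $\alpha\in\Phi$ generate $\fg$. We prove the following.
\begin{enumerate}[(i)]
\item A rainbow-free partition of $\Delta^+$ has exactly one or two generating parts. The other parts together generate a proper subalgebra $\fl$, and the generating parts split the complement of $\fl$ into $\fl$-submodules (Theorem~\ref{thm:main}).
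\item A partition of a finite root system or a QRS is rainbow-free if and only if it is built by repeated inflation from partitions with at most two parts (Theorem~\ref{thm:qrs}). Here one inflates from sublattices, which need not have the form $\ZZ I$.
\item In a decomposition of $\Delta^+$ into inversion sets, finite or infinite, all but at most two parts are supported on one proper subset of $S$ (Theorem~\ref{thm:inv}).
\end{enumerate}
The inversion sets in (iii) are also known as biconvex sets, see \cite{BKT}. Example~\ref{ex} shows that general sublattices are needed in (ii), and that (i) and (iii) fail if the imaginary roots are omitted. We do not treat non-symmetrizable Cartan matrices.

\np
In type $\mathbb A$, a rainbow-free partition is an edge colouring of a complete graph with no rainbow triangle, and (ii) is a theorem of Gallai \cite{Ga}, see also \cite{GS}. An analogue for finite projective geometries is proved in \cite{CDGHKN}. Colourings of matroids with no rainbow circuit, which is a more restrictive condition, are studied in \cite{ABGLMR}. Partitions of a finite root system whose parts and pairwise unions are closed are classified in \cite{M}.

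\np
The proof in \cite{DGOPW} rests on a partial order, induced by the root poset, on the components of a graph $G(\Phi)$. Our hypothesis does not involve the choice of positive roots, and we use a counting argument instead. It takes place on a directed relative of $G(\Phi)$ and of Gallai's forcing relation. The way in which apexes are passed between the sides of a triangle is modelled on the triangle lemma for comparability graphs, see \cite{Ga} and \cite[Chapter 5]{Go}. For infinite root systems we also use translations by imaginary roots.

\np
The paper is arranged as follows. Section~\ref{sec:prelim} reduces the problem to showing that, for a symmetric Cartan matrix, three parts cannot all be generating. Sections~\ref{sec:graph}, \ref{sec:affine} and \ref{sec:indef} prove this in finite, affine and indefinite type. Section~\ref{sec:appl} contains the main theorem and its consequences.

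\section{Preliminaries}\label{sec:prelim}

\subsection{Kac--Moody root systems}
Let $\fg$ be the complex Kac--Moody algebra of an indecomposable symmetrizable Cartan matrix $(a_{ij})$. It has Cartan subalgebra $\fh$, Chevalley generators $e_i,f_i$, base $S=\{\theta_i\}$, root lattice $Q$ and Weyl group $W$. Let $\Delta$ be the set of nonzero roots and $\Dim$ the set of positive imaginary roots.

\np
Put $E=Q\otimes\RR$, with the invariant form $(\cdot,\cdot)$. The \emph{norm} of $v$ is $|v|^2=(v,v)$. We write $v\ge0$ if all coordinates of $v$ in $S$ are non-negative, and call $v$ \emph{antidominant} if $(v,\theta)\le0$ for all $\theta\in S$. A subset \emph{spans} an abelian group if it generates it as a group. For a set $Y$ of real roots, $W_Y$ is the group generated by their reflections. We use the following facts from \cite[Propositions 1.7, 5.1, 5.2 and Theorems 5.4, 11.7]{K}.
\begin{enumerate}
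\item[(K1)] An ideal of $\fg$ which is not contained in $\fh$ contains $[\fg,\fg]$.
\item[(K2)] A root is real if and only if its norm is positive. If $\alpha\in\Delta$ and $\beta$ is real, all points of $\alpha+\ZZ\beta$ between $\alpha$ and $s_\beta\alpha$ lie in $\Delta\cup\{0\}$. In particular, $\alpha+\beta$ does if $(\alpha,\beta)<0$.
\item[(K3)] Roots have connected support. The set $\Dim$ consists of the $W$-conjugates of the nonzero antidominant $v\in Q$ with $v\ge0$ and connected support.
\item[(K4)] If $\omega$ is the compact involution, then $-(\omega x,x)>0$ for every nonzero root vector $x$.
\end{enumerate}

\np
For $\Psi\subseteq\Delta$, let $\fg(\Psi)$ be the subalgebra generated by $\fh$ and the $\fg_{\pm\alpha}$ with $\alpha\in\Psi$. Thus $\Psi$ is generating when $\fg(\Psi)=\fg$. A generating set spans $Q$ and has a finite generating subset. Its $W$-conjugates are generating.

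\subsection{Rainbow-free partitions}
We extend every partition of $\Delta^+$ to $\Delta$ by placing $-\alpha$ in the part of $\alpha$. The partition is rainbow-free exactly when, for all distinct parts $A$ and $B$,
\begin{equation}\label{eq:rule}
(A+B)\cap(\Delta\cup\{0\})\subseteq A\cup B .
\end{equation}
Merging parts preserves this property. In the next two statements a rainbow-free partition is fixed.

\begin{lemma}\label{lem:square}
Let $a\in A$, $b\in B$ and $\mu\in C$ lie in three different parts.
\begin{enumerate}[(i)]
\item Suppose that $\mu+a$, $\mu+b$ and $\mu+a+b$ lie in $\Delta\cup\{0\}$. Then $\mu+a+b\in C$ if and only if $\mu+a\in C$ and $\mu+b\in C$.
\item Suppose that $b+a\in B$ and that $b+\mu$ and $b+a+\mu$ lie in $\Delta\cup\{0\}$. Then the last two elements lie both in $B$ or both in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each implication in (i), two applications of \eqref{eq:rule} place the required element in $(A\cup C)\cap(B\cup C)=C$. In (ii), both elements lie in $B\cup C$ and their difference lies in $A$.
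\end{proof}

\begin{prop}\label{prop:union}
Let $\Psi$ be a union of parts, let $\fl=\fg(\Psi)$, and let $\fp=\fl^\perp$. For a part $A$ put $\fp_A=\bigoplus_{\alpha\in A}(\fp\cap\fg_\alpha)$.
\begin{enumerate}[(i)]
\item There is a decomposition of $\fl$-modules $\fg=\fl\oplus\bigoplus_{A\not\subseteq\Psi}\fp_A$.
\item If neither $\Psi$ nor $A$ is generating, then $\Psi\cup A$ is not generating.
\end{enumerate}
\end{prop}

\begin{proof}
The subalgebra $\fl$ contains $\fh$ and is stable under $\omega$, so $\fg=\fl\oplus\fp$ by (K4). Moreover, $\fp$ is an $\fl$-module with no weight in $\Psi\cup\{0\}$. By \eqref{eq:rule}, the generators of $\fl$ preserve each $\fp_A$. This proves (i).

Suppose that $\Psi\cup A$ is generating and $\Psi$ is not. Then $\fl$ and $\fp_A$ generate $\fg$, and $\fp_A\ne0$. The subalgebra generated by $\fp_A$ is normalized by $\fl$, so it is an ideal of $\fg$. It lies in $\fg(A)$, and (K1) shows that $A$ is generating.
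\end{proof}

\subsection{Reduction to symmetric matrices}
We use a standard folding construction, cf.\ \cite[\S14.1]{L}.

\begin{prop}\label{prop:fold}
If $\Delta$ has a rainbow-free partition into three generating parts, then so does the root system of some indecomposable symmetric Cartan matrix.
\end{prop}

\begin{proof}
Choose disjoint non-empty finite sets $S_i$ with $|S_j|a_{ij}=|S_i|a_{ji}$. For $i\ne j$, join $S_i$ and $S_j$ by a bipartite multigraph with degrees $-a_{ji}$ on $S_i$ and $-a_{ij}$ on $S_j$. Replace the resulting graph by one of its connected components. This component meets every $S_i$ and has the same degrees. Let $\tilde\fg$ be the Kac--Moody algebra of its symmetric Cartan matrix, with roots $\tilde\Delta$. Let $\pi$ be the linear map sending $\theta_x$ to $\theta_i$ for $x\in S_i$. It intertwines $\prod_{x\in S_i}s_x$ with $s_i$.

We show by induction on height that $\alpha=\pi(\tilde\alpha)$ is a root for every $\tilde\alpha\in\tilde\Delta^+$. The support of $\alpha$ is connected. If it is a single vertex, then $\tilde\alpha$ and $\alpha$ are simple. Otherwise every $s_i\alpha$ lies in $\pi(\tilde\Delta^+)$. Either one of them has smaller height and induction applies, or $\alpha$ is antidominant and (K3) applies. So the partition pulls back to a rainbow-free partition of $\tilde\Delta$.

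The sums $\sum_{x\in S_i}e_x$ and $\sum_{x\in S_i}f_x$ satisfy the Chevalley relations of $(a_{ij})$, and hence, by integrability, the Serre relations. By \cite[Theorem 9.11]{K} they define a homomorphism $[\fg,\fg]\to\tilde\fg$. It sends $\fg_\alpha$ into the sum of the root spaces lying over $\alpha$. If $A$ is generating, it follows that $\tilde\fg(\tilde\Delta\cap\pi^{-1}A)$ contains these sums. This subalgebra is graded by the root lattice of $\tilde\fg$, so it contains every $e_x$ and $f_x$.
\end{proof}

\np
In Sections~\ref{sec:graph}--\ref{sec:indef} the Cartan matrix is symmetric and real roots have norm $2$.

\section{\texorpdfstring{The graph $G(A,B)$}{The graph G(A,B)}}\label{sec:graph}

\np
The affine case will require a setting slightly more general than a finite root system. Let $R$ be a finite irreducible simply laced root system of rank at least $2$, and let $d\ge1$. Put
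\[
\Gamma=\ZZ R\oplus\ZZ/d\ZZ,\qquad \Sigma=R\times\ZZ/d\ZZ .
\]
Give $\Gamma$ the form pulled back from $\ZZ R$. Norms are even and non-negative, and $\Sigma$ is the set of elements of norm $2$. Each $\alpha\in\Sigma$ defines a reflection $s_\alpha v=v-(v,\alpha)\alpha$.

\begin{lemma}\label{lem:trans}
If $Y\subseteq\Sigma$ spans $\Gamma$, then $W_Y$ is transitive on $\Sigma$.
\end{lemma}

\begin{proof}
The reflections in the elements of $\Sigma'=W_YY$ lie in $W_Y$. So the image of $\Sigma'$ in $R$ is a root subsystem spanning $\ZZ R$. It equals $R$, because a simply laced root system consists of all vectors of norm $2$ in its root lattice. Lift a base of $R$ to $\Sigma'$ and use it to split $\Gamma$. Then $\Sigma'$ contains $R\times\{0\}$, and hence $\Sigma'=R\times H$ for some set $H$. Since $R$ contains $\mathbb A_2$, the set $H$ is closed under addition, so $\Sigma'=\Sigma$. Finally, elements of $\Sigma$ with inner product $\pm1$ are conjugate, and this relation connects $\Sigma$.
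\end{proof}

\subsection{Definition and basic properties}

\begin{definition}
Let $A=-A$ and $B=-B$ be subsets of $\Sigma$, not necessarily disjoint. Put
\[
\Phi=A\cup B,\qquad C=\{v\in\Gamma \mid v\ne0,\ |v|^2\le2\}\setminus\Phi .
\]
The pair $(A,B)$ is \emph{admissible} if each of $A$ and $B$ spans $\Gamma$ and $(A+B)\cap C=\emptyset$.

In this case, a \emph{splitting} of $\gamma\in\Sigma$ is an expression of $\gamma$ as the sum of an element of $A$ and an element of $B$, in either order. It forces $\gamma\in\Phi$. The directed graph $G(A,B)$ has vertex set $\Phi$. It has arrows from $\gamma$ to $-\gamma$ and to both summands of every splitting of $\gamma$. A \emph{source} is a strongly connected component which no arrow enters from outside.
\end{definition}

\np
Fix an admissible pair and a source $X$. Let $\alpha\in A$ and $\beta\in B$. If $(\alpha,\beta)=\pm2$, admissibility gives $\alpha=\pm\beta$. If $(\alpha,\beta)=\pm1$, then $s_\beta\alpha=\alpha\mp\beta$ is a splitting. Therefore
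\begin{equation}\label{eq:up}
s_\beta(X\cap A)\subseteq X\quad\text{for all }\beta\in B,
\end{equation}
and likewise with $A$ and $B$ exchanged.

\begin{prop}\label{prop:source}
There is a splitting with all three terms in $X$. Each of $X\cap A$ and $X\cap B$ spans $\Gamma$.
\end{prop}

\begin{proof}
We may assume that $X\cap A\neq\emptyset$. If $X\cap A$ is stable under $W_B$, then $X=\Sigma$ and the first claim is clear. Otherwise \eqref{eq:up} gives $\alpha\in X\cap A$ and $\beta\in B$ with $\gamma=\alpha+\beta\in X\cap B$. Then $\beta=\gamma+(-\alpha)$ is a splitting, so $\beta\in X$. This proves the first claim. In particular, $X$ meets both $A$ and $B$.

Put $W'=W_{X\cap A}$ and $\Sigma'=W'(X\cap A)$. Let $\alpha\in X\cap A$ and $\beta\in B\setminus\Sigma'$ with $s_\alpha\beta\ne\beta$. Then $s_\alpha\beta=\pm s_\beta\alpha$ lies in $X\setminus\Sigma'$, and so in $B\setminus A$. Thus $W'$ preserves $B\setminus\Sigma'$, and every orbit in this set with more than one element avoids $A$.

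Now let $\gamma=\alpha+\beta$ with $\gamma\in\Sigma'$, $\alpha\in A$ and $\beta\in B$. Then $s_\gamma\in W'$ moves $\beta$ to $-\alpha\in A$. By the last paragraph $\beta\in\Sigma'$, and hence $\alpha\in\Sigma'$. So no arrow leaves $\Sigma'$, which gives $X\subseteq\Sigma'$. The set $\Sigma'$ is the smallest one that contains $X\cap A$ and is stable under its own reflections. So \eqref{eq:up} shows that $W_B$ preserves it. By Lemma~\ref{lem:trans}, $\Sigma'=\Sigma$, and $X\cap A$ spans $\Gamma$. The same argument applies to $X\cap B$.
\end{proof}

\subsection{Counting apexes}
A \emph{triangle} is a triple of points of $\Gamma$ whose differences lie in $\Sigma$. Two points are \emph{close} if their difference has norm at most $2$. An \emph{apex} over the side $\{y,z\}$ of a triangle is a point $x$ which is close to all three vertices and satisfies $x-y\in C$ and $x-z\in C$. The next lemma is a quantitative version of the two-out-of-three rule \cite[Proposition 3.1]{DGOPW}.

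\begin{lemma}\label{lem:count}
The number of apexes over a side $\{y,z\}$ depends only on $\pm(z-y)$, and not on the triangle.
\end{lemma}

\begin{proof}
Translate the triangle to $\{0,\gamma,\alpha\}$, with given side $\{0,\gamma\}$. Suppose that $x$ and $\bar x=\gamma-x$ lie in $C$. Since $(\gamma,\alpha)=1$,
\[
|x-\alpha|^2+|\bar x-\alpha|^2=|x|^2+|\bar x|^2+2 .
\]
If $x$ and $\bar x$ both have norm $2$, exactly one of them is close to $\alpha$. Otherwise their norms are $0$ and $2$, and both are close to $\alpha$. So the count does not depend on $\alpha$.
\end{proof}

\np
We denote this number by $\nu(z-y)$.

\begin{prop}\label{prop:noapex}
No element of $X$ is a sum of two elements of $C$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\alpha\in A$ and $\beta\in B$ with $(\alpha,\beta)=1$, and consider the triangle $\{0,\alpha,\beta\}$. An apex $x$ over $\{\alpha,\beta\}$ is not in $B\cup\{0\}$, because $x-\alpha\in C$. It is not in $A$, because $x-\beta\in C$. So $x\in C$, and $x$ is an apex over all three sides.

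Hence $\nu$ does not decrease along arrows, and it is constant on $X$. If $\alpha\in X$, then $\alpha-\beta\in X$, so the sides $\{\alpha,\beta\}$ and $\{0,\alpha\}$ have equally many apexes. They therefore have the same apexes.

\np
\emph{Step 2.} Let $M$ be the set of $\mu\in C\cap\Sigma$ such that $\mu-\gamma\in C$ for some $\gamma\in X$. Two elements of norm $0$ cannot add up to an element of $\Sigma$, so it suffices to show that $M$ is empty. We claim that
\begin{equation}\label{eq:step}
\mu\in M,\ \phi\in\Phi,\ (\mu,\phi)>0\quad\Longrightarrow\quad\mu-\phi\in C .
\end{equation}
By symmetry, assume that $\mu-\alpha\in C$ with $\alpha\in X\cap A$. Suppose that \eqref{eq:step} fails for $\phi=\beta\in B$. Then $\beta'=\mu-\beta$ lies in $\Phi$, and in $B$ by admissibility. Since $(\mu,\alpha)>0$, we may assume that $(\alpha,\beta)>0$, after exchanging $\beta$ and $\beta'$ if necessary. We have $\alpha\ne\beta$, because $\mu-\beta\notin C$. So $(\alpha,\beta)=1$. Now $\mu$ is an apex over the side $\{0,\alpha\}$ of $\{0,\alpha,\beta\}$ but not over $\{\alpha,\beta\}$. This contradicts Step 1.

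So \eqref{eq:step} holds for $\phi\in B$. By Proposition~\ref{prop:source}, some $\beta\in X\cap B$ has $(\mu,\beta)>0$, and then $\mu-\beta\in C$. The same argument with $A$ and $B$ exchanged proves \eqref{eq:step} for $\phi\in A$.

\np
\emph{Step 3.} We show that $s_\gamma\mu\in M$ for $\gamma\in X$ and $\mu\in M$. We may assume that $(\mu,\gamma)>0$. If $(\mu,\gamma)=1$, then $\mu-\gamma\in C$ by \eqref{eq:step}. It lies in $M$ because $-\gamma\in X$ and $\mu\in C$.

If $(\mu,\gamma)=2$, write $\mu=\gamma+m$, where $m\in C$ has norm $0$. Since $X$ is strongly connected and $X\ne\{\pm\gamma\}$, there is a splitting $\gamma=\phi+\psi$ with $\phi\in X$. The first case gives $\mu-\phi=m+\psi\in M$, and then $m+\psi-\gamma=m-\phi\in M$. By \eqref{eq:step}, $s_\gamma\mu=m-\phi-\psi$ lies in $C$. It lies in $M$ because $s_\gamma\mu+\gamma=m$.

Thus $M$ is a proper subset of $\Sigma$ which is stable under $W_X$. By Lemma~\ref{lem:trans} it is empty.
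\end{proof}

\subsection{Finite root systems}

\begin{prop}\label{prop:finite}
If $d=1$ and $(A,B)$ is admissible, then $C$ does not span $\ZZ R$.
\end{prop}

\begin{proof}
Let $\mu\in C$ and $\phi\in A$. Then $|(\mu,\phi)|\le1$. If $(\mu,\phi)=1$, admissibility gives $\phi-\mu\in A\cup C$. If also $\phi\in X$, then $\phi-\mu\in A$ by Proposition~\ref{prop:noapex}. The same holds for $B$.

Call $\gamma\in X$ \emph{stable} if $s_\mu\gamma\in X$ for all $\mu\in C$. Let $\gamma=\phi+\psi$ be a splitting with $\phi\in X$, and assume that $\psi\in X$ or that $\phi$ is stable. We claim that $\gamma$ is stable. Let $\mu\in C$ with $(\mu,\gamma)=1$. There are two cases.
\begin{enumerate}[(i)]
\item $(\mu,\phi)=1$. Then $\gamma-\mu=(\phi-\mu)+\psi$ is a splitting with a summand in $X$. So $\gamma-\mu\in X$.
\item $(\mu,\psi)=1$. Put $\kappa=\psi-\mu$. If $\gamma-\mu=\phi+\kappa$ is a splitting, then $\gamma-\mu\in X$. If not, then $\kappa\in C$ and $\psi\notin X$. So $\phi$ is stable, and $\gamma-\mu=s_\kappa\phi\in X$.
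\end{enumerate}
By the claim and Proposition~\ref{prop:source}, some element of $X$ is stable. By the claim and strong connectivity, all are. So $W_C$ preserves $X$. Since $X$ is disjoint from $C$, Lemma~\ref{lem:trans} shows that $C$ does not span.
\end{proof}

\np
In particular, a finite irreducible simply laced root system has no rainbow-free partition into three generating parts. In rank one this is trivial.

\section{Affine root systems}\label{sec:affine}

\np
For a symmetric affine Cartan matrix we have $Q=\ZZ R\oplus\Lambda$ and $\Delta\cup\{0\}=(R\cup\{0\})+\Lambda$. Here $R$ is finite, irreducible and simply laced, and $\Lambda=\ZZ\delta$ \cite[Theorem 5.6 and Proposition 6.3]{K}. We call the sets $\gamma+\Lambda$ with $\gamma\in R$ \emph{lines}, and identify them with the elements of $R$.

\begin{prop}\label{prop:affine}
There is no rainbow-free partition $\Delta=A\sqcup B\sqcup C$ into three generating parts.
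\end{prop}

\begin{proof}
Assume that there is one. Let $\Lambda_A$ be the subgroup spanned by $A\cap\Lambda$, and define $\Lambda_B$ and $\Lambda_C$ similarly. If $b\in B\cap\Lambda$ lies outside $\Lambda_A$, then \eqref{eq:rule} gives $b+\Lambda_A\subseteq B$, so $\Lambda_A\subseteq\Lambda_B$. Hence the three subgroups form a chain. After relabelling, either $\Lambda_A+\Lambda_B\ne\Lambda$ or $\Lambda_A=\Lambda_B=\Lambda$. Put $\Phi=A\cup B$.

\np
\emph{Case 1: $\Lambda_0:=\Lambda_A+\Lambda_B\ne\Lambda$.} For a line $\gamma$, let $P(\gamma)$ be its intersection with $\Phi$, and let $H(\gamma)\subseteq\Lambda$ be the group of translations preserving $P(\gamma)$. If $a\in A$ and $b\in B$ lie on one line, then $a-b\in\Lambda_0$. So
\begin{equation}\label{eq:mixed}
\text{if $P(\gamma)$ meets both $A$ and $B$, it lies in one coset of $\Lambda_0$.}
\end{equation}
In rank one this would prevent $A$ from spanning $Q$. So $R$ has rank at least $2$.

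Choose $d\ge2$ as follows. If $\Lambda_0\ne0$, let $d\Lambda=\Lambda_0$. If $\Lambda_0=0$, let $d$ be divisible by the index of every nonzero $H(\gamma)$. The images in $\Gamma=Q/d\Lambda$ of the real roots of $A$ and of $B$ form an admissible pair, because $\Phi\cap\Lambda$ maps to $0$. Let $X$ be a source. For $\gamma\in\Sigma$, we write $P(\gamma)$ and $H(\gamma)$ for the objects attached to the corresponding line.

Let $\gamma\in X$. Proposition~\ref{prop:noapex}, applied to $\gamma=(\gamma-m)+m$ for nonzero $m\in\Lambda/d\Lambda$, shows that $P(\gamma)$ meets every coset of $d\Lambda$ in its line. By \eqref{eq:mixed}, $P(\gamma)$ lies in $A$ or in $B$.

Take a splitting $\gamma=\alpha+\beta$ with all terms in $X$. By symmetry we may assume that $P(\alpha),P(\gamma)\subseteq A$ and $P(\beta)\subseteq B$. Then
\[
P(\alpha)+P(\beta)\subseteq P(\gamma),\qquad P(\gamma)-P(\beta)\subseteq P(\alpha).
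\]
So $H(\alpha)$ contains $P(\beta)-P(\beta)$, and $H(\alpha)+d\Lambda=\Lambda$. By \eqref{eq:rule}, we also have $\Lambda_B\subseteq H(\alpha)$ and $\Lambda_A\subseteq H(\beta)\subseteq H(\alpha)$. With either choice of $d$ it follows that $H(\alpha)=\Lambda$. That is, $P(\alpha)$ is a whole line.

If $\gamma'=\phi+\psi$ is a splitting with $\phi\in X$, then $P(\gamma')$ contains a translate of $P(\phi)$. By strong connectivity, $P(\gamma')$ is a whole line for every $\gamma'\in X$.

Let $A',B'\subseteq R$ be the sets of lines contained in $A$ and in $B$ respectively. By Proposition~\ref{prop:source}, each spans $\ZZ R$. A line in $A'+B'$ is contained in $\Phi$, so it belongs to $A'\cup B'$ by \eqref{eq:mixed}. Thus $(A',B')$ is admissible in $\ZZ R$. But the complement of $A'\cup B'$ contains every line meeting $C$, so it spans $\ZZ R$. This contradicts Proposition~\ref{prop:finite}.

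\np
\emph{Case 2: $\Lambda_A=\Lambda_B=\Lambda$.} We first find a line contained in $C$. Choose finite symmetric sets $F_A\subseteq A\cap\Lambda$ and $F_B\subseteq B\cap\Lambda$, each spanning $\Lambda$. For $x\in\Phi\cap\Lambda$ put $D(x)=\{\mu\in C\mid \mu+x\in C\}$. By Lemma~\ref{lem:square}(i),
\begin{equation}\label{eq:D}
D(a+b)=D(a)\cap D(b)\qquad\text{for } a\in A\cap\Lambda,\ b\in B\cap\Lambda .
\end{equation}
Given $x\in A\cap\Lambda$, walk from $x$ to a point of $B$ with steps in $F_B$. The first point $x'$ outside $A$ lies in $B$ and has $D(x')\subseteq D(x)$. We can pass from $B$ to $A$ in the same way. Add the elements of $F_A\cup F_B$ to $x$ one at a time, each time first passing to the part which does not contain the element to be added. This yields $a\in A\cap\Lambda$ and $b\in B\cap\Lambda$ such that
\begin{equation}\label{eq:control}
D(a)\cup D(b)\subseteq D(\phi)\qquad\text{for all }\phi\in F_A\cup F_B .
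\end{equation}

By symmetry, assume that $a+b\in B$. Then $Y=\{y\in B\mid y+a\in B\}$ is non-empty. If $D(a)$ were empty, Lemma~\ref{lem:square}(ii) would make $\bigoplus_{y\in Y}\fg_y$ a module over $\fg(C)=\fg$, contrary to (K1). So $D(a)\ne\emptyset$. For $\mu\in D(a)$ and $\phi\in F_B$, \eqref{eq:D} and \eqref{eq:control} give $\mu+\phi\in D(a)$. Hence $C$ contains a coset of $\Lambda$. This coset is a line, since $0\notin C$.

Now let $A',B'\subseteq R$ be the sets of lines meeting $A$ and $B$ respectively. The complement $C'$ of their union is non-empty, so $R$ has rank at least $2$. The pair $(A',B')$ is admissible in $\ZZ R$.

Let $\tau$ be a line meeting $C$. If $\tau\in C'$, then $s_\tau$ preserves $\ZZ C'$. Otherwise, walking out of $C$ along $\tau$ with steps in $F_A$, or in $F_B$, shows that $\tau\in A'\cap B'$. Admissibility then gives $s_\tau C'\subseteq C'$. The lines meeting $C$ span $\ZZ R$, so Lemma~\ref{lem:trans} gives $\ZZ C'=\ZZ R$. This again contradicts Proposition~\ref{prop:finite}.
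\end{proof}

\section{Indefinite root systems}\label{sec:indef}

\np
Let the Cartan matrix be symmetric and of indefinite type. We show that the union of two generating parts reaches arbitrarily deep into the imaginary cone. We then show that, with three generating parts, all sufficiently deep roots would lie in one part.

\subsection{The imaginary cone}
By \cite[Theorem 4.3]{K}, no nonzero $v\ge0$ is orthogonal to $E$, and some $v$ with positive coordinates has $(v,\theta)<0$ for all $\theta\in S$. Put
\[
Z=\{v\in E\mid wv\ge0\text{ for all }w\in W\},
\]
cf.\ \cite[\S5.8]{K}. This is a $W$-stable convex cone. It contains every antidominant $v\ge0$, since $wv-v\ge0$ for such $v$. So it has non-empty interior.

\np
If $0\ne v\in Z\cap Q$, a conjugate of $v$ of least height is antidominant. Hence $(v,z)\le0$ for all $z\in Z$. By (K3), $v$ is a root if and only if every $wv$ has connected support, and $\Delta\cap Z=\Dim$.

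\begin{lemma}\label{lem:cone}
Let $v\in Z\cap Q$ and $\beta\in\Delta$ with $m=-(v,\beta)>0$. Then $v+\beta\in Z$. If moreover $v\in\Dim$, the following hold.
\begin{enumerate}[(i)]
\item If $\beta$ is real, then $v+k\beta\in\Dim$ for $0\le k\le m$.
\item If $\beta$ is imaginary, then $\beta\in\Dim$ and $iv+j\beta\in\Dim$ for all $i,j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta$ is real, $v+k\beta$ lies between $v$ and $s_\beta v$, so convexity and (K2) apply. If $\beta$ is imaginary, the sign of $(v,\beta)$ forces $\beta\in Z$. For $v\in\Dim$, the supports of $wv$ and $w\beta$ are connected, and so is their union because $(v,\beta)\ne0$.
\end{proof}

\begin{lemma}\label{lem:unbounded}
Let $Y$ be an infinite set of non-negative elements of $Q$, and let $B$ span $Q$. Then $(\cdot,\beta)$ is unbounded on $Y$ for some $\beta\in B$.
\end{lemma}

\begin{proof}
Otherwise a limit direction of $Y$ gives a nonzero $v\ge0$ orthogonal to $E$.
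\end{proof}

\np
For $v\in Z$ consider the subspace
\[
U(v)=\{x\in E\mid v\pm\varepsilon x\in Z\text{ for some }\varepsilon>0\}.
\]
For $z\in Z$, the space $U(v+z)$ contains $U(v)$ and $z$. We have $U(v)=E$ exactly when $v$ is interior to $Z$.

\begin{lemma}\label{lem:nonsplit}
Let $0\ne v\in Z\cap Q$. If a generating set $B$ lies in $U(v)\cup v^\perp$, then $U(v)=E$.
\end{lemma}

\begin{proof}
After conjugating, $v$ is antidominant. Put $U=U(v)$, $J=S\cap v^\perp$ and $K=J\setminus U$. For $\theta\in J$, the reflection $s_\theta$ preserves $U$, so $\theta$ lies in $U$ or is orthogonal to $U$. Thus $K$ is orthogonal to $U$, and in particular to $J\setminus K$. Let $\mathfrak k$ be the subalgebra generated by the $\fg_{\pm\theta}$ with $\theta\in K$. We show that $\fg_{\pm\beta}$ normalizes $\mathfrak k$ for all $\beta\in B$.

If $(v,\beta)=0$, then $\beta$ is supported on $K$ or on $J\setminus K$, and this is clear. Otherwise $\beta\in U$, and we may assume that $(v,\beta)<0$. Let $\theta\in K$. The reflection $s_\theta$ exchanges $\beta+\theta$ and $\beta-\theta$. If these were roots, Lemma~\ref{lem:cone} would give, for small $\varepsilon>0$,
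\[
(1+\varepsilon)v\pm\varepsilon\theta=\varepsilon(v+\beta\pm\theta)+(v-\varepsilon\beta)\in Z .
\]
This contradicts $\theta\notin U$. So $\fg_{\pm\beta}$ commutes with $\mathfrak k$.

Hence $\mathfrak k$ is an ideal. Since $J\ne S$, (K1) gives $K=\emptyset$. Then $B\subseteq U$, so $U=E$.
\end{proof}

\subsection{Recurrent roots}
Let $A$ and $B$ be distinct generating parts of a rainbow-free partition, and put $\Phi=A\cup B$. Call $v\in\Dim$ \emph{recurrent} if $\Phi$ meets $Nv+Z$ for every $N\ge1$.

\begin{lemma}\label{lem:recurrent}
There is a recurrent root.
\end{lemma}

\begin{proof}
Assume that there is none.

\np
\emph{Step 1.} The imaginary roots of $A$ are orthogonal to those of $B$. Otherwise take $p\in A\cap\Dim$ and $q\in B\cap\Dim$ with $(p,q)<0$. Starting from $p+q$, keep adding $q$ when in $A$ and $p$ when in $B$. By Lemma~\ref{lem:cone}(ii) and \eqref{eq:rule} we never leave $\Phi$. So $p$ or $q$ is recurrent.

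\np
\emph{Step 2.} Let $n$ be least such that some nonzero $p$ with $|p|^2\le0$ is a sum of $n$ elements of $\Phi$. We claim that, in any such sum, all terms lie in one part and $p$ is an imaginary root. This is clear for $n=1$.

Let $n\ge2$. Then $\Phi$ consists of real roots. By minimality, every non-empty proper subsum is nonzero and has positive norm. Two terms from different parts have non-negative inner product, since otherwise their sum lies in $\Phi$ and shortens the expression. If both parts occurred, we would get $|p|^2>0$. Next, let $\sigma$ be a proper subsum which is a root. Then $\sigma$ is real and $(\sigma,p-\sigma)<0$. By (K2), we can add a remaining term to $\sigma$ and obtain a root. Repeating this shows that $p$ is a root.

Let $\mathcal P$ be the set of those $p\in\Dim$ which are sums of $n$ elements of $A$. By symmetry, assume that $\mathcal P\neq\emptyset$.

\np
\emph{Step 3.} Let $p\in\mathcal P$ and $\beta\in B$ with $m=-(p,\beta)>0$. We claim that
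\begin{equation}\label{eq:sat}
\beta\text{ is real, and } p+k\beta\in\mathcal P\text{ for }0\le k\le m .
\end{equation}
If $n=1$, then $\beta$ is real by Step 1. For $1\le k\le m$, the imaginary root $p+k\beta$ has negative inner product with $p$, so it is not in $B$. It lies in $A$ by \eqref{eq:rule} and induction on $k$.

If $n\ge2$, write $p=\alpha_1+\dots+\alpha_n$ with $\alpha_i\in A$. We have $|(\alpha_i,\beta)|\le1$, since otherwise one of $\alpha_i\pm\beta$ is an imaginary root in $\Phi$. So $m\le n$, and we may assume that $(\alpha_i,\beta)=-1$ for $i\le m$. Replace $\alpha_i$ by $\alpha_i+\beta\in\Phi$ for $i=1,\dots,m$ in turn. Each new sum lies in $\Dim$, so its terms lie in one part by Step 2. It shares a term with the previous sum, so that part is $A$. This proves \eqref{eq:sat}.

\np
\emph{Step 4.} Let $v$ be the sum of a maximal linearly independent subset of $\mathcal P$. Then $\mathcal P\subseteq U(v)$, and \eqref{eq:sat} gives $B\subseteq U(v)\cup v^\perp$. By Lemma~\ref{lem:nonsplit}, $v$ is interior to $Z$. So every $q\in\Dim$ has $(v,q)<0$, and hence $(p,q)<0$ for some $p\in\mathcal P$. By \eqref{eq:sat}, $B$ consists of real roots and $W_B$ preserves $\mathcal P$. Consequently \eqref{eq:sat} holds for all $\beta\in W_BB$.

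The orbit $W_Bp$ of $p\in\mathcal P$ is infinite, since otherwise its sum would be orthogonal to $E$. By Lemma~\ref{lem:unbounded}, the numbers $(wp,\beta)$ with $w\in W_B$ and $\beta\in B$ are unbounded. The bound $m\le n$ in Step 3 now rules out $n\ge2$, so $\mathcal P\subseteq A$. It also follows that $W_BB$ is infinite. By Lemma~\ref{lem:unbounded} again, there are $\beta,\beta'\in W_BB$ with $c=-(\beta,\beta')\ge3$. After changing both signs if necessary, $q=\beta+\beta'$ lies in $\Dim$.

Start from $p\in\mathcal P$ with $(p,q)<0$. Keep adding to the current point $x$ whichever of $\beta,\beta'$ has the smaller inner product with $x$. Since $(\beta,q)=(\beta',q)<0$, we always have $(x,q)<0$. So the smaller inner product is negative, and $x$ stays in $\mathcal P$. Each step moves $(x,\beta-\beta')$ by $c+2$, in the direction of zero unless it is zero. So this number stays bounded, and the points $x=p+i\beta+j\beta'$ have bounded $i-j$. Some value of $i-j$ occurs infinitely often. Thus $q$ is recurrent, which is a contradiction.
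\end{proof}

\begin{prop}\label{prop:reach}
The set $\Phi$ meets $z+Z$ for every $z\in E$.
\end{prop}

\begin{proof}
Choose a recurrent $v$ with $\dim U(v)$ maximal. It suffices to show that $U(v)=E$, since then $Nv\in z+Z$ for large $N$. If $U(v)\ne E$, Lemma~\ref{lem:nonsplit} gives $\alpha\in A$ and $\beta\in B$ outside $U(v)$ with $(v,\alpha)<0$ and $(v,\beta)<0$. Then $v_A=v+\alpha$ and $v_B=v+\beta$ lie in $\Dim$ and have negative inner product with $v$.

Given $N$, choose $p\in\Phi\cap(3Nv+Z)$. For $i,j\ge0$ with $k=i+j\le2N$ put
\[
p_{ij}=p+i\alpha+j\beta=(p-kv)+iv_A+jv_B\in Z .
\]
Since $p-kv\in\frac13p+Z$, the vectors $w(p-kv)$ and $wp$ have the same support for all $w\in W$. Also $(p,v_A)<0$ and $(p,v_B)<0$. So every $wp_{ij}$ has connected support, and $p_{ij}$ is a root.

Take $2N$ steps from $p$, adding $\beta$ when in $A$ and $\alpha$ when in $B$. We end at some $p_{ij}\in\Phi$ with $i\ge N$ or $j\ge N$. This root lies in $N(v+v_A)+Z$ or in $N(v+v_B)+Z$. As $N$ is arbitrary, one of the roots $v+v_A$ and $v+v_B$ is recurrent, say the first. But $U(v+v_A)$ contains $U(v)$ and $\alpha$, contrary to the choice of $v$.
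\end{proof}

\subsection{Three generating parts}

\begin{prop}\label{prop:indef}
There is no rainbow-free partition $\Delta=A\sqcup B\sqcup C$ into three generating parts.
\end{prop}

\begin{proof}
Assume that there is one. Choose finite symmetric subsets $F_A,F_B,F_C$ of the three parts, each spanning $Q$, and fix a Euclidean metric on $E$. There is $r>0$, larger than the lengths of their elements, with the following property. For each of the three sets, any two points of $Q$ are joined by a walk with steps in that set which stays within distance $r$ of the segment between them. Indeed, a segment can be approximated by lattice points with bounded consecutive differences.

Choose $u$ such that $Z$ contains the ball of radius $r$ about $u$, and put $\Omega_t=Q\cap(tu+Z)$ for $t\ge1$. All conjugates of a point of $\Omega_1$ are interior to $Z$, so they have full support. Thus $\Omega_1\subseteq\Dim$. One step from $\Omega_{t+1}$ lands in $\Omega_t$, and the walks above between points of $\Omega_{t+1}$ stay in $\Omega_t$. By Proposition~\ref{prop:reach}, applied to each pair of parts,
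\begin{equation}\label{eq:notmono}
\text{no $\Omega_t$ is contained in a single part.}
\end{equation}

We now adapt Case 2 of Proposition~\ref{prop:affine}. For $x\in A\cup B$ put
\[
D(x)=\{\mu\in C\cap\Omega_2\mid\mu+x\in C\}.
\]
If $x\in A\cap\Omega_1$ and $\phi\in F_B$, Lemma~\ref{lem:square}(i) gives $D(x+\phi)=D(x)\cap D(\phi)$ whenever $x+\phi$ is a root. Given $x\in A\cap\Omega_{t+1}$, we can use \eqref{eq:notmono} to walk out of $A$ inside $\Omega_t$ with steps in $F_B$. The first point $x'$ outside $A$ lies in $B$ and has $D(x')\subseteq D(x)$. These statements also hold with $A$ and $B$ exchanged.

Start from a point of $(A\cup B)\cap\Omega_t$ with $t$ large. Add the elements of $F_A\cup F_B$ one at a time, changing part when necessary, as before. Each operation lowers $t$ by at most one. We obtain $a\in A\cap\Omega_4$ and $b\in B\cap\Omega_4$ satisfying \eqref{eq:control}. By symmetry, assume that $a+b\in B$.

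Walk from $b$ to a point outside $B$, inside $\Omega_3$ and with steps in $F_C$. Let $y$ be the first point for which $y$ and $y+a$ are not both in $B$. By Lemma~\ref{lem:square}(ii), $y\in D(a)$.

If $\mu\in D(a)$, $\phi\in F_B$ and $\mu+\phi\in\Omega_2$, then \eqref{eq:control} and Lemma~\ref{lem:square}(i) give $\mu+\phi\in D(a)$. Every point of $\Omega_3$ can be reached from $y$ by such steps. So $\Omega_3\subseteq C$, contradicting \eqref{eq:notmono}.
\end{proof}

\section{Applications to decompositions}\label{sec:appl}

\subsection{The structure theorem}
We return to an arbitrary indecomposable symmetrizable Cartan matrix. The number of parts may be infinite.

\begin{theorem}\label{thm:main}
For every rainbow-free partition of $\Delta^+$ the following hold.
\begin{enumerate}[(i)]
\item Exactly one or two parts are generating.
\item If $\Psi$ is the union of the other parts, then $\fl=\fg(\Psi)$ is a proper subalgebra of $\fg$.
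\item We have $\fg=\fl\oplus\bigoplus_A\fp_A$, where $A$ runs over the generating parts and $\fp_A$ is an $\fl$-submodule with all weights in $\pm A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:union}(ii), no finite union of non-generating parts is generating. A generating set has a finite generating subset, so (ii) follows. In particular, some part is generating. Statement (iii) is Proposition~\ref{prop:union}(i).

Suppose that three parts are generating, and merge all further parts into one of them. By Proposition~\ref{prop:fold}, we may assume that the Cartan matrix is symmetric. According to its type, this contradicts Proposition~\ref{prop:finite}, \ref{prop:affine} or \ref{prop:indef}.
\end{proof}

\subsection{Quotient root systems}
A QRS is the image $R$ of a finite root system $\Delta$ under the projection $\pi_I:Q\to Q/\ZZ I$, where $I\subseteq S$. The case $I=\emptyset$ gives $\Delta$ itself. We omit $0$ from $R$, and again extend partitions from $R^+$ to $R$ by symmetry.

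\np
We need \cite[Proposition 3.5]{DGOPW}: if $\alpha,\beta\in R\cup\{0\}$ and $\beta-\alpha$ is a sum of roots $\kappa_1,\dots,\kappa_n$, then one can walk from $\alpha$ to $\beta$ inside $R\cup\{0\}$ with steps among the $\kappa_i$.

\begin{theorem}\label{thm:qrs}
Let $R$ be an irreducible QRS of positive rank. A partition of $R^+$ is rainbow-free if and only if there is a proper subgroup $L$ of $\ZZ R$ such that
\begin{enumerate}[(i)]
\item at most two parts meet $R\setminus L$;
\item roots of $R\setminus L$ which are congruent modulo $L$ lie in the same part;
\item the induced partition of $R\cap L$ is rainbow-free.
\end{enumerate}
One may take for $L$ the subgroup spanned by all the parts that do not individually span $\ZZ R$.
\end{theorem}

\begin{proof}
A triple $\alpha,\beta,\alpha+\beta$ has $0$, $1$ or $3$ members in $L$. Conditions (i), (ii) and (iii) respectively show that it meets at most two parts.

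Conversely, let the partition be rainbow-free. We may take $\Delta$ to be irreducible. In finite type, $[\fg_\alpha,\fg_\beta]=\fg_{\alpha+\beta}$ whenever $\alpha+\beta$ is a root. Together with the existence of walks, this shows that a subset of $\Delta$ is generating if and only if it spans $Q$.

The preimages of the parts, together with $\Delta\cap\ZZ I$, form a rainbow-free partition of $\Delta$. By Theorem~\ref{thm:main}, its non-generating parts span a proper subgroup of $Q$. This subgroup contains $I$, so its image $L$ is proper. At most two parts of $R$ have generating preimage. Each of these spans $\ZZ R$, and the others together span $L$. This gives (i) and the last assertion.

Two roots as in (ii) are joined by a walk whose steps lie in parts contained in $L$. The walk stays outside $L$, so it never changes part. This gives (ii), and (iii) is clear.
\end{proof}

\np
The set $R\cap L$ is a QRS with fewer roots, namely the quotient of $\Delta\cap\pi_I^{-1}(L)$ by $I$. Condition (iii) can be checked on each of its irreducible components. So Theorem~\ref{thm:qrs} describes all rainbow-free partitions recursively.

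\subsection{Decompositions into inversion sets}
For inversion sets, the subalgebra $\fl$ of Theorem~\ref{thm:main} is a standard Levi subalgebra.

\begin{lemma}\label{lem:levi}
If $\Psi\subseteq\Delta^+$ is co-closed, then $\fg(\Psi)=\fg(\supp\Psi)$.
\end{lemma}

\begin{proof}
Let $\fl=\fg(\Psi)$ and $\fp=\fl^\perp$, so that $\fg=\fl\oplus\fp$ by (K4). Let $\mathfrak n$ be the sum of the positive root spaces, and put $\fp^+=\fp\cap\mathfrak n$. Let $\alpha$ be a weight of $\fp^+$ and let $\gamma\in\Psi$. Then $\alpha\notin\Psi$. If $\gamma-\alpha$ is a positive root, it therefore lies in $\Psi$, and $\alpha-\gamma$ is not a weight of $\fp$. Hence $\fp^+$ is an $\fl$-module.

It follows that $\fl+\fp^+$, which contains $\mathfrak n$, is a subalgebra. Its orthogonal complement is $\fp^+$, so $\fp^+$ is an ideal of $\mathfrak n$. Put $I=\{\theta_i\mid e_i\in\fl\}$. Then $\fp^+$ contains $e_j$ for every $\theta_j\notin I$. So it contains $\fg_\alpha$ for every positive root $\alpha\notin\ZZ I$. Thus $\fl=\fg(I)$, and $I=\supp\Psi$.
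\end{proof}

\begin{theorem}\label{thm:inv}
Let $\Delta^+$ be partitioned into inversion sets, finite or infinite. Then exactly one or two parts have support $S$, and the union $I$ of the supports of the others is a proper subset of $S$. Two roots outside $\ZZ I$ lie in the same part if they differ by an element of $I$. If $I$ is of finite type, the same holds whenever they are congruent modulo $\ZZ I$.
\end{theorem}

\begin{proof}
The partition is rainbow-free, and every union of parts is co-closed. So the first assertion follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:levi}, which also give $\fl=\fg(I)$. The module $\fp_A$ is the sum of the $\fg_\alpha$ with $\alpha\in\pm A\setminus\ZZ I$.

If $\theta\in I$ and $\alpha,\alpha+\theta$ are roots, then $[\fg_\theta,\fg_\alpha]\ne0$ by \cite[Proposition 3.6]{K}. This gives the second assertion. If $I$ is of finite type, each $\fp_A$ is a sum of finite-dimensional simple $\fl$-modules. Two such modules with weights in the same coset of $\ZZ I$ have a common weight, namely the least $I$-dominant element of that coset. This gives the last assertion.
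\end{proof}

\np
When $\Delta$ is finite or affine, $I$ is always of finite type, so all parts are inflated from $I$. For finite $\Delta$ this recovers the description in \cite[Theorem 9.1]{DGOPW}, up to the normalization of $I$ chosen there.

\begin{example}\label{ex}
\begin{enumerate}[(i)]
\item In $\mathbb A_3$, viewed as the complete graph on four vertices, a path with three edges and its complement are both generating. So the number two in Theorem~\ref{thm:main} is attained.
\item The long roots of $\mathbb B_3$ form a copy of $\mathbb A_3$. Partition them as in (i), and take the short roots as a third part. This partition is rainbow-free, and each part spans $E$ over $\RR$. So the subgroup $L$ in Theorem~\ref{thm:qrs} must have full rank, and it cannot be conjugate to any $\ZZ I$.
\item The positive real roots of $\mathbb A_2^{(1)}$ are the sums $\theta_i+\theta_{i+1}+\dots+\theta_{j-1}$, where $i<j$, $3\nmid j-i$ and indices are read modulo $3$. Partition them according to $i$ modulo $3$. If the sum of two of them is a real root, it is their concatenation in some order, so it lies in the part of one of the summands. Thus the three parts are closed and co-closed among the real roots. Yet each is generating, since it contains $\theta_i$, $\theta_i+\theta_{i+1}$ and $\theta_i+\delta$. So Theorems~\ref{thm:main} and \ref{thm:inv} fail for partitions of the real roots alone.
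\end{enumerate}
\end{example}

\end{document}
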